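\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\P}{\operatorname{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\mathrm i}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Convex Blind Deconvolution with Non-Gaussian Codes:\\ Four Moments Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two vectors of length $L$, lying in known subspaces of dimensions $K$ and $N$, are to be recovered from their circular convolution. Ahmed, Recht and Romberg proved that nuclear norm minimization does this when the second subspace is spanned by a Gaussian matrix and $L\gtrsim(\mu_{\max}^2K+\mu_h^2N)\log^3L$, where $\mu_{\max}$ and $\mu_h$ measure coherence. Their proof needs the matrix to have independent rows in the Fourier domain.

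We show that the same program succeeds for every matrix with i.i.d.\ centered entries of unit variance and finite fourth moment, random signs included, as soon as $L\gtrsim\mu_{\max}^2K\log L+\mu_h^2N$.

The exponent four is sharp: if a lower moment is infinite, the program can fail even when $K$ and $N$ are polynomially smaller than $L$. The remaining logarithm cannot be replaced by $o(\log L)$ for any distribution with four moments.
\end{abstract}

\section{Introduction}

This paper asks which random codes allow a message to be separated from an unknown filter by convex programming. The filter and the coded message are
\[
w=Bh,\quad h\in\R^K,\qquad\qquad x=Cm,\quad m\in\R^N,
\]
where the $L\times K$ matrix $B$ and the $L\times N$ matrix $C$ are known. The data are the circular convolution $y=w*x$. We want $h$ and $m$, up to the unavoidable exchange of a scalar.

Ahmed, Recht and Romberg \cite{ARR} solved this problem for Gaussian $C$. They expected other models to work too, but noted that their analysis depends on independence across frequencies. That independence is lost even for a matrix of random signs. We extend their theorem to all i.i.d.\ codes with four moments, and at the same time reduce the number of observations it requires.

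\subsection{Notations}

The operator, nuclear and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$. Products, moduli and scalar functions of vectors are taken entrywise, and $\Sigma(z)=\sum_\ell z_\ell$. For $z\in\C$, $[z]_\theta$ is the point of the disc $\{|\cdot|\le\theta\}$ nearest to $z$. Both $[z]_\theta$ and $z-[z]_\theta$ are $1$-Lipschitz in $z$. The symbol $\lesssim$ hides an absolute constant, and $\lesssim_\kappa$ one that depends only on $\kappa$.

For a bounded set $\Q\subset\C^L$, put
\[
r_p(\Q)=\sup_{q\in\Q}\|q\|_p,\qquad \omega(\Q)=\E\sup_{q\in\Q}\Re\ip qg,
\]
where $g$ is standard Gaussian in $\C^L=\R^{2L}$. The width $\omega$ is subadditive over unions of sets that contain $0$. By the Sudakov--Fernique inequality, it does not increase under $1$-Lipschitz maps.

\subsection{Matrix observations and convex relaxation}

Let $F$ be the unitary DFT matrix, with times and frequencies indexed modulo $L$. Write $G=FC$, and $\hat a=FBa$ for $a\in\R^K$. Define a linear map $\cA:\R^{K\times N}\to\C^L$ by
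\[
\cA(ab^T)=\hat a\,(Gb).
\]
Then $L^{-1/2}Fy=\cA(X_0)$ with $X_0=hm^T$. The program of \cite{ARR} is
\begin{equation}\label{prog}
\min\ \|X\|_*\quad\text{subject to}\quad\cA(X)=\cA(X_0).
\end{equation}

\subsection{Main results}

We normalize so that $B^TB=I$ and $\|h\|_2=\|m\|_2=1$. The coherences are those of \cite{ARR}:
\[
\mu_{\max}^2=\frac LK\max_\ell\sum_k|(FB)_{\ell k}|^2,\qquad \mu_h^2=L\|\hat h\|_\infty^2 .
\]
They satisfy $1\le\mu_h^2\le\mu_{\max}^2K$. Throughout, $B,h,m$ are deterministic, and the entries of $C$ are independent copies of a real variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$.

\begin{thm}\label{main}
For every $\kappa\ge3$ there is a constant $A_\kappa$ with the following property. Suppose that $\E\xi^4\le\kappa$, that $1\le s\le L^{1/7}$, and that
\begin{equation}\label{rate}
L\ \ge\ A_\kappa\left(\mu_{\max}^2K(\log L+s)+\mu_h^2N\right).
\end{equation}
Then $X_0$ is the unique solution of \eqref{prog} with probability at least
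\[
1-12e^{-s}-LN\,\P\left\{|\xi|>\sqrt L/(A_\kappa s)\right\}.
\]
\end{thm}

A finite fourth moment implies $T^4\P\{|\xi|>T\}\to0$. Letting $s$ grow slowly, we see that
\[
L\ge2A_\kappa(\mu_{\max}^2K\log L+\mu_h^2N)
\]
gives recovery with probability $1-o(1)$ for every fixed law with $\E\xi^4\le\kappa$. If all moments of $\xi$ are finite, the choice $s=\alpha\log L$ gives probability $1-O(L^{-\alpha})$.

Theorem~1 of \cite{ARR} assumes that $\xi$ is Gaussian and that $L\ge C_\alpha\max(\mu_{\max}^2K,\mu_h^2N)\log^3L$. It also requires $B$ to be supported on an initial interval whose length is a suitable divisor of $L$. Theorem~\ref{main} drops the Gaussian and support assumptions. It removes two logarithms from the first term and all three from the second.

The moment assumption cannot be lowered to any exponent below four.

\begin{thm}\label{moments}
Suppose that $\E|\xi|^p=\infty$ for some $p<4$. There are $\epsilon>0$ and a sequence $L\to\infty$ along which the following holds. Let $K=N=2\lceil L^{1-\epsilon}\rceil$, let $B$ be the first $K$ columns of the identity, and let $h=m=e_1$, so that $\mu_{\max}=\mu_h=1$. Then, with probability tending to one, $X_0$ is not a solution of \eqref{prog}.
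\end{thm}

Both terms of \eqref{rate} are needed, whichever law with four moments is used.

\begin{thm}\label{lower}
Fix $\xi$ with $\E\xi^4<\infty$, and let $m=e_1$.
\begin{enumerate}
\item[(i)] If $K=1$ and $|\hat h|$ is constant on its support, then $X_0$ solves \eqref{prog} with probability at most $L/(\mu_h^2N)$.
\item[(ii)] Let $K$ divide $L$, let $B$ consist of the columns of the identity at the multiples of $L/K$, and let $h=e_1$, so that $\mu_{\max}=\mu_h=1$. If
\[
N\le L\le\frac{K\log L}{10\log(4L/N)},
\]
then the probability that $X_0$ solves \eqref{prog} tends to zero as $L\to\infty$.
\end{enumerate}
\end{thm}

Taking $N$ to be a small constant multiple of $L$ in (ii) shows that $\log L$ in \eqref{rate} cannot be replaced by $o(\log L)$, however large the constant is made. Two finer questions are not settled here. When $N\ll L$, a factor $\log(L/N)$ separates (ii) from \eqref{rate}; for $K=N$ this factor is of order $\log\log L$. We also do not show that $A_\kappa$ can be taken independent of $\kappa$ for large $L$.

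\subsection{Application: Multipath channel protection using binary codes}

A channel with $K$ known delays and unknown gains corresponds to a matrix $B$ made of columns of the identity, so $\mu_{\max}=1$. Suppose that its frequency response has no large peak, $\mu_h=O(1)$. By Theorem~\ref{main}, a random $\pm1$ code of \emph{constant rate} $N/L$ protects the message against a number of paths of order $L/\log L$. The corresponding guarantee in \cite{ARR} is for a Gaussian code of rate $O(\log^{-3}L)$.

\subsection{Other related work}

The closest results after \cite{ARR} keep the Gaussian model. Ling and Strohmer \cite{LS} and Jung, Krahmer and St\"oger \cite{JKS} extended the convex program to several users. The latter paper allows general $B$, and for one user with $K$ consecutive taps it requires $L\gtrsim(K\log K+\mu_h^2N)\log^3L$. Li, Ling, Strohmer and Wei \cite{LLSW} obtained $L\gtrsim\mu_h^2\max(K,N)\log^2L$ for a nonconvex method. Noise is treated in \cite{KS,CFWY}. Ahmed \cite{Ahmed} studied gradient descent for a fixed subspace modulated by random signs, with four logarithms and a coherence condition on the message. The universality laws of Oymak and Tropp \cite{OT} need independent entries in the whole $L\times KN$ measurement matrix, so they do not apply to $\cA$. We know of no earlier guarantee for \eqref{prog} with a non-Gaussian i.i.d.\ code in the time domain.

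Several of our tools have well-known sources. Truncation was used to remove a logarithm in phase retrieval by Cand\`es and Li \cite{CL}. The weight in Section~\ref{weight} comes from the Rubio de Francia iteration \cite{RdF}, and its use with a contraction principle follows Talagrand's embedding of subspaces of $L_1$ \cite{T90}. Lemma~\ref{heavy} is an inequality of Chevet type, related to the fourth-moment norm bounds in \cite{Lat,Ver}. Theorem~\ref{moments} parallels the necessity of four moments for the top eigenvalue of a sample covariance matrix \cite{BSY}. Lemma~\ref{entropy} is a version of the Maurey--Carl estimate \cite{Carl}.

\section{Proof of main theorems}

We rule out descent directions in the null space of $\cA$ by testing each against a truncated vector. Errors are measured in a weighted $\ell_1$ norm adapted to $B$ and $h$. The argument uses only weighted averages of convex Lipschitz functions of the entries of $Gb$. These averages concentrate even though the frequencies are dependent. That fact is stated in Section~\ref{keys} and proved in Section~\ref{proofs}.

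\subsection{Theorem~\ref{main}: Sufficient condition for a nuclear norm minimizer}

Set
\[
\rho=\frac{\mu_{\max}^2K}L,\qquad \nu=\frac{\mu_h}{\sqrt L},\qquad \tau=100\kappa,\qquad\theta=\tau^8\nu^2,\qquad\epsilon_0=\frac{200\kappa}{\tau^2}=\frac1{50\kappa},
\]
and note that $1/L\le\nu^2\le\rho$. Let $d\in(0,\infty)^L$ be a weight with
\begin{equation}\label{dcond}
d\ge|\hat h|,\qquad\|d\|_2\le2,\qquad\|d\|_\infty\le2\nu .
\end{equation}
Put $\gamma=\overline{\hat h}/d$, so that $|\gamma|\le1$, and define
\begin{align*}
\Q_0&=\{d\hat u:\ u\in\R^K,\ \|d\hat u\|_1\le1\},&
\Q'&=\{[q]_\theta:q\in\Q_0\}\cup\{d\hat a/2:\|a\|_2\le1\},\\
\Q_1&=\Q'\cup\gamma\Q',&
\Q_2&=\Q_0\cup\{q-[q]_\theta:q\in\Q_0\}.
\end{align*}

\begin{prop}\label{suff}
Suppose that for all $q\in\Q_1$ and all unit vectors $b,v\in\R^N$,
\begin{gather}
\|q\,Gb\|_1\le2,\qquad\|q\,(|Gb|-\tau/2)_+\|_1\le2\kappa\tau^{-3},\label{up}\\
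\left|\Sigma\big(q\,\overline{[Gv]_{2\tau}}\,Gb\big)-\ip bv\Sigma(q)\right|\le\epsilon_0,\label{cross}
\end{gather}
and that for all $q\in\Q_2$,
\begin{equation}\label{low}
\|q\,Gm\|_1\ge\kappa^{-1/2}\|q\|_1-\tau^{-3}.
\end{equation}
Then $X_0$ is the unique solution of \eqref{prog}.
\end{prop}

\begin{proof}
Applying \eqref{low} on $\Q_0$ and rescaling gives
\begin{equation}\label{embed}
\|d\hat u\|_1\le2\sqrt\kappa\,\|d\hat u\,Gm\|_1\qquad\text{for all }u\in\R^K.
\end{equation}
Let $\cA(Z)=0$ and $\|X_0+Z\|_*\le1$. Write $Z=um^T+hv^T+W$ with $u\perp h$, $h^TW=0$ and $Wm=0$. Since $\|X_0+Z\|_*\ge1+\ip vm+\|W\|_*$, we have $\|W\|_*\le\|v\|_2$. If $v=0$, then $W=0$, and \eqref{embed} gives $u=0$. Otherwise we rescale $Z$ so that $\|v\|_2=1$, and seek a contradiction.

The singular value decomposition gives $W=\sum_i\sigma_ia_ib_i^T$ with $a_i\perp h$ and $\sum_i\sigma_i\le1$. The equation $\cA(Z)=0$ becomes
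\begin{equation}\label{null}
-\hat u\,Gm=\hat h\,Gv+\sum_i\sigma_i\,\hat a_i\,Gb_i .
\end{equation}
By \eqref{up}, $\|d\hat a\,Gb\|_1\le4$ for unit $a,b$. So \eqref{null} and \eqref{embed} give $\|d\hat u\|_1\le\beta:=16\sqrt\kappa$, that is, $q:=d\hat u/\beta\in\Q_0$.

We first show that the peaks $q'=q-[q]_\theta$ are negligible. Their support $\Omega$ has at most $1/\theta$ elements, so $\|1_\Omega d\|_2\le2\tau^{-4}$. For unit $a,b$, the second part of \eqref{up} gives
\[
\|1_\Omega\,d\hat a\,Gb\|_1\le\tfrac\tau2\cdot2\tau^{-4}+4\kappa\tau^{-3}\le5\kappa\tau^{-3}.
\]
Using \eqref{null} on $\Omega$, and then \eqref{low}, we obtain
\begin{equation}\label{peaks}
\beta\|q'\,Gm\|_1\le10\kappa\tau^{-3},\qquad
\beta\|q'\|_1\le\sqrt\kappa\,(10\kappa+\beta)\tau^{-3}\le\epsilon_0 .
\end{equation}

Now multiply \eqref{null} by $\lambda=\gamma d\,\overline{[Gv]_{2\tau}}$ and sum the entries. Since $\Sigma(\gamma d\hat a)=\ip ah$, condition \eqref{cross} gives
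\[
|\Sigma(\lambda\hat a\,Gb)-\ip ah\ip bv|\le2\epsilon_0\qquad\text{for unit }a,b.
\]
The right side of \eqref{null} therefore contributes at least $1-4\epsilon_0$ in modulus. On the left, $\Sigma(\gamma q)=\ip uh/\beta=0$, so $|\Sigma(\gamma[q]_\theta)|\le\|q'\|_1$. Applying \eqref{cross} to $\gamma[q]_\theta$, and then \eqref{peaks},
\[
|\Sigma(\lambda\hat u\,Gm)|\le\beta\epsilon_0+\beta\|q'\|_1+2\tau\beta\|q'\,Gm\|_1\le(\beta+2)\epsilon_0 .
\]
Hence $1\le(\beta+6)\epsilon_0=(16\sqrt\kappa+6)/(50\kappa)$, which is false.
\end{proof}

\subsection{Construction of the weight}\label{weight}

We choose $d$ so that $\Q_0$ has small width. Let $\Pi=(FB)(FB)^*$. This is an orthogonal projection, so $\sum_{\ell'}|\Pi_{\ell\ell'}|^2=\Pi_{\ell\ell}\le\rho$. The symmetric matrix $\Lambda_{\ell\ell'}=|\Pi_{\ell\ell'}|^2/(2\rho)$ thus has norm at most $1/2$ on both $\ell_1$ and $\ell_\infty$. Define
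\[
d^2=\sum_{i\ge0}\Lambda^i\left(|\hat h|^2+L^{-1}\mathbf 1\right).
\]
Then \eqref{dcond} holds, and $\Lambda d^2\le d^2$. The last inequality says that each vector $v_\ell=d\,(\Pi e_\ell)/d_\ell$ has $\|v_\ell\|_2^2\le2\rho$. Since $\hat u=\Pi\hat u$, every $q=d\hat u\in\Q_0$ equals $\sum_\ell q_\ell v_\ell$. Consequently
\[
r_2(\Q_0)\le\sqrt{2\rho},\qquad\omega(\Q_0)\le\E\max_\ell|\ip{v_\ell}g|\lesssim\sqrt{\rho\log L}.
\]
For $\|a\|_2\le1$, the vector $d\hat a/2$ lies in $\Q_0$ and has Euclidean norm at most $\nu$. Also $\|[q]_\theta\|_2^2\le\theta$ on $\Q_0$. It follows that, for $i=1,2$,
\[
r_1(\Q_i)\le1,\qquad\omega(\Q_i)\le4\omega(\Q_0),\qquad r_2(\Q_1)\le\tau^4\nu,\qquad r_2(\Q_2)\le\sqrt{2\rho}.
\]
Condition \eqref{rate} reads $\rho(\log L+s)+\nu^2N\le1/A_\kappa$, and it implies $L\ge A_\kappa N$. Recall also that $\nu^2\le\rho$. For $A_\kappa$ large enough, $\Q_1$ and $\Q_2$ therefore satisfy the hypotheses of Lemma~\ref{conseq} below, and $1/A_\kappa\le\delta$ there. That lemma supplies \eqref{up}--\eqref{low} with the stated probability. This proves Theorem~\ref{main}.

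\subsection{Theorem~\ref{moments}: Fewer than four moments}

Let $S$ be the cyclic shift and $c_j$ the $j$th column of $C$. Suppose that $B$ consists of the columns of the identity at times $t_1,\dots,t_K$. If $X_0$ solves \eqref{prog}, the first-order optimality condition gives $\lambda\in\R^L$ such that
\begin{equation}\label{kkt}
Y_{kj}=\ip\lambda{S^{t_k}c_j}\qquad\text{satisfies}\qquad\|Y\|\le1,\quad Ym=h.
\end{equation}

Fix $p<p'<4$, and choose $\epsilon>0$ with $p'(\frac12+3\epsilon)\le2-3\epsilon$. Since $\E|\xi|^p=\infty$, there are arbitrarily large $T$ with $\P\{|\xi|\ge T\}\ge T^{-p'}$. For each such $T$, let $L$ be the largest integer with $L^{1/2+3\epsilon}\le T$. Then $T^{-p'}\ge L^{-2+3\epsilon}/4$.

Call $(t,j)$ a \emph{spike} if $|C_{tj}|\ge T$ and the circulant matrix generated by $c_j$, with entry $t$ set to zero, has norm at most $L^{1/2+\epsilon}$. These two events are independent. By symmetrization and Hoeffding's inequality, the circulant has expected norm $O(\sqrt{L\log L})$, so the second event has probability at least $1/2$. A column has at most one spike, because a norm bounds every entry. So a given cyclic interval of $K/2$ rows contains no spike with probability at most
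\[
\exp(-NKT^{-p'}/4)\le\exp(-L^\epsilon/4).
\]
With probability tending to one, every such interval contains a spike and $\|c_1\|_2\le L^{1/2+\epsilon}$. The time axis is then covered by at most $L^\epsilon+1$ windows $[t,t+K)$ that start at spikes.

Suppose that \eqref{kkt} holds as well. Then $1=\ip\lambda{c_1}\le L^{1/2+\epsilon}\|\lambda\|_2$. For a spike $(t,j)$, the $j$th column of $Y$ has norm at most one, so
\[
T\|\lambda1_{[t,t+K)}\|_2\le1+L^{1/2+\epsilon}\|\lambda\|_2\le2L^{1/2+\epsilon}\|\lambda\|_2 .
\]
Squaring and summing over the windows gives $1\le4L^{-4\epsilon}(L^\epsilon+1)$, which fails for large $L$.

\subsection{Theorem~\ref{lower}: Necessity of the two terms}

In (i), the program returns the orthogonal projection $Pe_1$ onto the row space of the map $b\mapsto w*Cb$. This space has dimension at most $L/\mu_h^2$. The columns of $C$ are exchangeable, so $\E P_{11}\le L/(\mu_h^2N)$. Recovery requires $P_{11}=1$, and Markov's inequality applies.

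In (ii), put $D=L/K$. The hypothesis says $(N/4L)^D\ge L^{-1/10}$, so $D\le\log L$ and $N\ge L^{9/10}$. For an integer $0<r<K/2$, let $[x_r\ G_r]$ be the $D$ rows of $G$ with $\ell\equiv r\pmod K$, where $x_r$ is the first column. By Parseval's identity, the matrix in \eqref{kkt} is
\[
Y_{kj}=\sum_\ell\overline{(F\lambda)_\ell}\,e^{-2\pi\im\ell(k-1)/K}G_{\ell j}.
\]
Let $\phi_r=K^{-1/2}(e^{-2\pi\im r(k-1)/K})_k$. Then $\phi_r^*Y=a^*[x_r\ G_r]$ for some $a\in\C^D$. This row has norm at most one, and its first entry is $K^{-1/2}$. So \eqref{kkt} forces
\begin{equation}\label{block}
K\|x_r\|_2^2\ge\lambda_{\min}(G_rG_r^*)\qquad\text{for every }r.
\end{equation}

Let $\mathcal E_r$ be the event $\|x_r\|_\infty^2<N/(2L)$. For $r\ne r'$, no two of the frequencies involved sum to zero modulo $L$. The real and imaginary parts of $(x_r,x_{r'})$ therefore have covariance $I/2$. By Proposition~\ref{BE}, the probabilities of $\mathcal E_r$ and of $\mathcal E_r\cap\mathcal E_{r'}$ are within $O(D^{7/4}L^{-1/2})$ of their Gaussian values $p_0$ and $p_0^2$, where
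\[
p_0=(1-e^{-N/2L})^D\ge L^{-1/10}.
\]
The error is $o(p_0^2)$, and $Kp_0\to\infty$. By Chebyshev's inequality, some $\mathcal E_r$ occurs with probability tending to one.

The first such $r$ depends only on $c_1$, while all the matrices $G_r$ depend only on the other columns. For each $r$,
\[
\E\|G_rG_r^*-(N-1)I\|_F^2=O(D^2N)=o(N^2).
\]
So, with probability tending to one, the selected $r$ has $\lambda_{\min}(G_rG_r^*)\ge N/2>K\|x_r\|_2^2$. This violates \eqref{block}.

\subsection{Key lemmas}\label{keys}

Assume that $\E\xi^4\le\kappa$ and $1\le s\le L^{1/7}$. Call a deterministic set $\Q\subset\C^L$ \emph{$(\delta,n)$-small} if
\[
0\in\Q,\qquad r_1(\Q)\le1,\qquad\omega(\Q)\le\delta,\qquad r_2(\Q)\sqrt{n+s}\le\delta .
\]
Let $\mathcal B_\delta$ be the event that some entry of $C$ exceeds $\delta\sqrt L/s$ in modulus. The first lemma takes the place of independence across frequencies.

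\begin{lem}[Averages over frequencies]\label{lln}
For $0<\epsilon<1$ there is $\delta=\delta(\epsilon,\kappa)>0$ with the following property. Let $V$ be $\C^N$ or $\C m$, and let $n=\dim V$. Suppose that $L\ge\max(N,\delta^{-42})$, that $\Q$ is $(\delta,n)$-small, and that $f:\C\to\R$ is convex and $1$-Lipschitz. Outside $\mathcal B_\delta$ and an event of probability at most $3e^{-s}$,
\[
\left|\Sigma\big(q\,(f(Gb)-\E f(Gb))\big)\right|\le\epsilon\qquad\text{for all $q\in\Q$ and $b\in V$ with $\|b\|_2\le1$.}
\]
\end{lem}

\begin{lem}\label{conseq}
Let $\delta=\delta(\tau^{-3},\kappa)$ and $L\ge\max(N,\delta^{-42})$. If $\Q_1$ is $(\delta,N)$-small and $\Q_2$ is $(\delta,1)$-small, then \eqref{up}--\eqref{low} hold outside $\mathcal B_\delta$ and an event of probability at most $12e^{-s}$.
\end{lem}

The last lemma controls the large entries of the code. For $q\in\C^L$ write $\check q=\Re(F^Tq)$, so that $\|\check q\|_2\le\|q\|_2$ and $\|\check q\|_\infty\le L^{-1/2}\|q\|_1$. For a real matrix $E$ with $L$ rows, put
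\[
\|E\|_\Q=\sup_{q\in\Q}\|E^T\check q\|_2 .
\]

\begin{lem}[Heavy tails]\label{heavy}
Let $n\le L$ and $L^{-1/20}\le\eta\le1/2$. Let $E$ be an $L\times n$ matrix of i.i.d.\ centered entries with variance at most $\eta^2$ and fourth moment at most $\kappa$. If $0\in\Q$, $r_1(\Q)\le1$, $\omega(\Q)\le1$ and $r_2(\Q)\le\eta/\sqrt n$, then
\[
\E\|E\|_\Q\lesssim_\kappa\eta^{1/6}.
\]
\end{lem}

\section{Concentration inequalities}

Besides symmetrization and the classical inequalities of Bennett, Bernstein, Hoeffding, Rosenthal and Sudakov, we use the following results.

\begin{prop}[Talagrand; see \cite{Led,Mas}]\label{tal}
Let $X\in\R^k$ have independent centered coordinates, bounded by $R$ and of variance at most $\sigma^2$.
\begin{enumerate}
\item[(a)] If $\Psi$ is convex and $1$-Lipschitz, then $\P\{|\Psi(X)-\E\Psi(X)|>t\}\le2e^{-ct^2/R^2}$, where $c>0$ is absolute.
\item[(b)] Let $Z=\sup_{z\in\mathcal S}|\ip zX|$ for a bounded set $\mathcal S\subset\R^k$, and let $u\ge1$. With probability at least $1-e^{-u}$,
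\[
Z\lesssim\E Z+\sigma r_2(\mathcal S)\sqrt u+R\,r_\infty(\mathcal S)u .
\]
\end{enumerate}
\end{prop}

\begin{prop}[Chaining and majorizing measures {\cite[Chapter 2]{T14}}]\label{chain}
Let $X\in\R^k$ satisfy
\[
\P\{|\ip zX|>a\|z\|_2\sqrt u+b\|z\|_\infty u\}\le2e^{-u}\qquad\text{for all $z\in\R^k$ and $u>0$}.
\]
Let $\mathcal S\ni0$ be bounded, and let $\mathcal N_\infty(\mathcal S,r)$ be its covering number by cubes of half-side $r$. Then
\[
\E\sup_{z\in\mathcal S}|\ip zX|\lesssim a\,\omega(\mathcal S)+b\int_0^\infty\log\mathcal N_\infty(\mathcal S,r)\,dr .
\]
If $b=0$ and $u\ge1$, the supremum is $\lesssim a(\omega(\mathcal S)+r_2(\mathcal S)\sqrt u)$ with probability at least $1-e^{-u}$.
\end{prop}

\begin{prop}[Seginer \cite{Seg}]\label{seg}
A rectangular matrix $E$ with i.i.d.\ centered entries satisfies $\E\|E\|\lesssim\E\max_t\|E_{t\cdot}\|_2+\E\max_j\|E_{\cdot j}\|_2$.
\end{prop}

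\begin{prop}[Bentkus; see Rai\v c \cite{Rai}]\label{BE}
Let $X_t\in\R^k$ be independent and centered, with covariances summing to $I$. For every measurable convex set, the probability that it contains $\sum_tX_t$ differs from its standard Gaussian measure by $O(k^{1/4}\sum_t\E\|X_t\|_2^3)$.
\end{prop}

\section{Proof of key lemmas}\label{proofs}

\subsection{Proof of Lemma~\ref{lln}}

We choose $\eta\le1/2$ small in terms of $\epsilon,\kappa$, and then $\delta\le\eta$ small in terms of $\eta,\kappa$. Put $R=\sqrt\kappa/\eta$ and $M=\delta\sqrt L/s$. The assumptions on $s$ and $L$ give $M\ge L^{1/3}\ge R$. Let $C'$ and $E$ be the centered versions of the matrices with entries $C_{tj}1_{\{|C_{tj}|\le R\}}$ and $C_{tj}1_{\{R<|C_{tj}|\le M\}}$.

\paragraph{Bounded entries.}
Fix $b$ in the unit ball of $V$, and set $X(b)=f(FC'b)-\E f(FC'b)\in\R^L$. For $z\ge0$, the function $C'\mapsto\ip z{f(FC'b)}$ is convex and $\|z\|_2$-Lipschitz. Split a general $z\in\R^L$ into its positive and negative parts and apply Proposition~\ref{tal}(a). This shows that $X(b)$ meets the hypothesis of Proposition~\ref{chain} with $a\lesssim R$ and no $\ell_\infty$ term.

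Apply that proposition to $\Re\Q\cup\Im\Q$, and take a union bound over an $\eta$-net of the unit ball of $V$ with at most $(3/\eta)^{2n}$ points. With probability at least $1-e^{-s}$, every $b$ in the net satisfies
\[
\sup_{q\in\Q}|\Sigma(qX(b))|\le O\big(R\delta\sqrt{\log(3/\eta)}\big)\le\eta .
\]
At the cost of another $e^{-s}$, the same holds for the function $|\cdot|$ and the set $\{|q|:q\in\Q\}$. The seminorm $b\mapsto\sup_q\|q\,FC'b\|_1$ is then at most $1+\eta$ on the net, hence at most $(1+\eta)/(1-\eta)\le3$ on the ball. Moving from a point of the ball to the net changes $\Sigma(qf(FC'b))$ by at most $3\eta$, and its expectation by at most $\eta$. So $|\Sigma(qX(b))|\le5\eta$ on the whole ball.

\paragraph{Large entries.}
Let $\Q^\#$ be the set of all $q'\in\C^L$ with $2|q'|=|q|$ for some $q\in\Q$. Proposition~\ref{chain}, applied to $|g|-\E|g|$, gives
\[
2\omega(\Q^\#)=\E\sup_{q\in\Q}\Sigma(|q||g|)\le\sqrt2+O(\delta)\le2 .
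\]
Set $Z=\|E\|_{\Q^\#}$ if $V=\C^N$, and $Z=\|Em\|_{\Q^\#}$ if $V=\C m$. Splitting $b$ into real and imaginary parts gives $\|q\,FEb\|_1\le4Z$ for all relevant $q,b$.

Both $E$ and $Em$ have i.i.d.\ centered entries with variance at most $\eta^2$ and fourth moment at most $16\kappa$. By Lemma~\ref{heavy}, $\E Z\lesssim_\kappa\eta^{1/6}$. In either case, apply Proposition~\ref{tal}(b) to the entries of $E$. With probability at least $1-e^{-s}$,
\[
Z\lesssim\E Z+r_2(\Q)\sqrt s+Ms/\sqrt L\lesssim_\kappa\eta^{1/6}.
\]

\paragraph{Conclusion.}
Outside $\mathcal B_\delta$, every entry of $C-C'-E$ equals $\E\xi1_{\{|\xi|\le M\}}$, whose modulus is at most $\kappa/M^3\le\kappa/L$. This matrix has norm at most $\kappa$. Replacing $C'$ by $C$ thus changes $\Sigma(qf(FC'b))$ by at most $4Z+\kappa\delta$. It changes the expectation by at most $\eta$, since the entries of $C-C'$ are centered with variance at most $\eta^2$. The total deviation is $\lesssim_\kappa\eta^{1/6}$, which is below $\epsilon$ for small $\eta$.

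\subsection{Proof of Lemma~\ref{conseq}}

Let $b\in\C^N$ with $\|b\|_2\le1$, and let $\zeta=(Gb)_\ell$. Expanding the powers gives $\E|\zeta|^2=\|b\|_2^2$ and $\E|\zeta|^4\le\kappa$. For unit $b$, H\"older's inequality then gives $\E|\zeta|\ge\kappa^{-1/2}$. The function $J(z)=(|z|-\tau/2)_+$ is at most $|z|^4/\tau^3$, so $\E J(\zeta)\le\kappa\tau^{-3}$.

Taking moduli preserves smallness of a set. Three applications of Lemma~\ref{lln}, with $f=|\cdot|$ or $f=J$, therefore prove \eqref{up} and \eqref{low}. They give \eqref{up} for all complex $b$ in the unit ball.

For \eqref{cross}, we polarize the Huber function $H(z)=|z|^2-(|z|-\tau)_+^2$. It is convex and $2\tau$-Lipschitz. Let $b_k=(b+\im^kv)/2$ and $\zeta_k=(Gb_k)_\ell$ for $k=0,\dots,3$. We claim that
\begin{equation}\label{polar}
\Big|\overline{[(Gv)_\ell]_{2\tau}}\,(Gb)_\ell-\sum_k\im^kH(\zeta_k)\Big|\le24\tau\sum_kJ(\zeta_k).
\end{equation}
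Indeed, let $z=\max_k|\zeta_k|$, so that $|(Gv)_\ell|$ and $|(Gb)_\ell|$ are at most $2z$. If $z\le\tau$, the left side vanishes by the polarization identity. Otherwise it is at most $4\tau z+8\tau z\le24\tau(z-\tau/2)$.

Next, $|\E H(\zeta_k)-\|b_k\|_2^2|\le\kappa\tau^{-2}$ and $\sum_k\im^k\|b_k\|_2^2=\ip bv$. Apply Lemma~\ref{lln} a fourth time, with $f=H/(2\tau)$. Together with \eqref{polar} and \eqref{up}, this bounds the left side of \eqref{cross} by
\[
24\tau\cdot4\cdot2\kappa\tau^{-3}+4(2\tau^{-2}+\kappa\tau^{-2})\le200\kappa\tau^{-2}=\epsilon_0 .
\]

\subsection{Proof of Lemma~\ref{heavy}}

In this proof, implied constants may depend on $\kappa$. By symmetrization, we may assume that the entries are symmetric. Put $T_i=2^i/\eta$. Split $E$ into layers: layer $0$ keeps the entries of modulus at most $T_0$, and layer $i\ge1$ keeps those of modulus in $(T_{i-1},T_i]$. The sum of the layers from $i$ onward has entries of variance at most $4\kappa/T_i^2$.

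Steps 1 and 2 show that a layer whose level $T=T_i$ obeys $T^2\le\eta L/n$ contributes
\begin{equation}\label{layer}
\lesssim T^{-1/6}+(T^2n/L)^{1/6}
\end{equation}
to $\E\|E\|_\Q$. These bounds sum to $O(\eta^{1/6})$. Step 3 treats all remaining layers together. In each step, $E$ denotes the part under discussion.

\paragraph{Step 1: one layer, one vector.}
For $b\in\R^n$ let $Z_b=\sup_{q\in\Q}|\ip{\check q}{Eb}|$. We show that, for unit $b$,
\begin{equation}\label{onevec}
\E Z_b\lesssim a_T:=T^{-1/5}+\big(T^2/(nL)\big)^{1/6}.
\end{equation}
Put $k=\max(n,L/T^3)$. Let $\mathcal M\subset\Q$ be a maximal set that contains $0$ and has mutual Euclidean distances greater than $k^{-1/2}$. Each $q\in\Q$ differs from a point of $\mathcal M$ by a vector $\Delta$ with
\[
\|\Delta\|_{6/5}\le\|\Delta\|_1^{2/3}\|\Delta\|_2^{1/3}\le2k^{-1/6}.
\]
Rosenthal's inequality gives $\E|(FEb)_\ell|^6\lesssim T^{-6}+T^2L^{-2}$. By H\"older's inequality, the vectors $\Delta$ contribute at most
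\[
2k^{-1/6}\E\|FEb\|_6\lesssim T^{-1/2}+\big(T^2/(nL)\big)^{1/6}.
\]
If $k=n$, then $\mathcal M=\{0\}$ and \eqref{onevec} follows. Otherwise Sudakov's inequality gives $\log|\mathcal M|\lesssim k=L/T^3$. By Bernstein's inequality, $Eb$ meets the hypothesis of Proposition~\ref{chain} with coefficients $O(1/T)$ and $O(T)$. We bound the covering numbers of $\{\check q:q\in\mathcal M\}$ both by $|\mathcal M|$ and by Lemma~\ref{entropy}. This gives
\[
\E\max_{q\in\mathcal M}|\ip{\check q}{Eb}|\lesssim\frac1T+T\int_0^\infty\min(T^{-3},z^{-5/3})\,dz\lesssim T^{-1/5},
\]
and proves \eqref{onevec}.

\paragraph{Step 2: one layer, all vectors.}
Rank the coordinates of a unit vector $b$ by decreasing modulus, and let $j_0=\lfloor n/T^4\rfloor$. Split $b$ into its top $j_0$ coordinates and the blocks of ranks $j,\dots,2j-1$, where $j$ runs over the numbers $2^i(j_0+1)\le n$. There are at most $1+\log_2\min(n,T^4)$ such blocks.

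Suppose that $j_0\ge1$. Take a $1/2$-net of the unit sphere on each support of size $j_0$. The logarithm of the total number of points is at most $j_0\log(5en/j_0)\lesssim n/T^3$. Each $Z_b$ is a convex $n^{-1/2}$-Lipschitz function of $E$. By Proposition~\ref{tal}(a), the expected supremum of $Z_b$ over $j_0$-sparse unit vectors is $\lesssim a_T+T^{-1/2}$.

The block starting at rank $j$ lies in the convex hull of the set $\mathcal V_j$ of vectors with exactly $j$ nonzero entries, each $\pm j^{-1/2}$. We have $\log|\mathcal V_j|\le u_j:=j\log(2en/j)$. Proposition~\ref{tal}(b) and a union bound give
\[
\E\max_{b\in\mathcal V_j}Z_b\lesssim a_T+\frac1T\sqrt{\frac{u_j}n}+\frac{Tu_j}{\sqrt{Lj}} .
\]
Since $j$ grows geometrically, $\sum_j\sqrt{u_j}$ and $\sum_ju_j/\sqrt j$ are both $O(\sqrt n)$. Therefore
\[
\E\|E\|_\Q\lesssim a_T\big(1+\log\min(n,T^4)\big)+T\sqrt{n/L}.
\]
As $T^2n\le L$, this implies \eqref{layer}.

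\paragraph{Step 3: the remaining layers.}
The entries now have variance $\sigma^2\lesssim n/(\eta L)$.

Suppose first that $n>L^{3/5}$, and split the entries once more at $U=\sqrt{n/\eta}$. For the part $E_1$ above $U$, the bound $\|\check q\|_\infty\le L^{-1/2}$ gives
\[
\E\|E_1\|_\Q^2\le\frac1L\sum_j\E\Big(\sum_t|(E_1)_{tj}|\Big)^2\le\frac{\kappa n}{U^2}+\frac{\kappa^2nL}{U^6}\lesssim\eta .
\]
Let $E_2$ be the other part. The squared norm of any row or column of $E_2$ is a sum of independent terms in $[0,U^2]$. Its mean is at most $L\sigma^2\lesssim U^2$, and its variance is at most $\kappa L\le\kappa U^4L^{-1/5}$. For $z\ge e\kappa$, Bennett's inequality shows that it exceeds its mean by $zU^2$ with probability at most
\[
(e\kappa L^{-1/5}/z)^z\le L^{-z/5}.
\]
There are at most $2L$ rows and columns, so the largest squared norm has expectation $O(U^2)$. Proposition~\ref{seg} gives $\E\|E_2\|_\Q\le r_2(\Q)\E\|E_2\|\lesssim\sqrt\eta$.

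Suppose instead that $n\le L^{3/5}$. Let $z_1,\dots,z_n$ be the columns of $FE$, and put $\Gamma=\sum_jz_jz_j^*-n\sigma^2I$, which has mean zero. Since $r_1(\Q)\le1$,
\[
\|E\|_\Q^2\le n\sigma^2r_2(\Q)^2+\max_{\ell,\ell'}|\Gamma_{\ell\ell'}|\le\eta^2+\max_{\ell,\ell'}|\Gamma_{\ell\ell'}| .
\]
Conditioning on the moduli of the entries and using Hoeffding's inequality gives $\E\|z_1\|_\infty^4\lesssim(\sigma^4+1/L)\log^2L$. Symmetrizing over $j$ and using the same inequality again,
\[
\E\max_{\ell,\ell'}|\Gamma_{\ell\ell'}|\lesssim\big(n\log L\;\E\|z_1\|_\infty^4\big)^{1/2}
\lesssim\eta^{-1}L^{-1/10}\log^{3/2}L\lesssim\eta^{-1}L^{-1/15}\le\eta^{1/3}.
\]
In both cases the contribution is $O(\eta^{1/6})$, and the lemma follows.

\section{Supporting lemma}

\begin{lem}\label{entropy}
For $z\ge1$, the set $\{\check q:\|q\|_1\le1\}$ can be covered by $\exp(O(Lz^{-5/3}))$ cubes of half-side $O(z/L)$.
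\end{lem}

\begin{proof}
If $z>\sqrt L$, one cube suffices. Otherwise let $j=\lceil Lz^{-12/7}\rceil$, so that $j\le\min(L,2Lz^{-12/7})$.

Each $\check q$ is a convex combination of the $4L$ vectors $\pm\sqrt2\Re f_\ell$ and $\pm\sqrt2\Im f_\ell$, where the $f_\ell$ are the rows of $F$. Draw $j$ of these vectors independently, according to the weights of the combination, and let $a$ be their average. By Hoeffding's inequality in each coordinate, some outcome has $\|\check q-a\|_{12}\lesssim L^{1/12}(jL)^{-1/2}$. Equivalently,
\[
\|\check q-a\|_{12}^{12}\le jr^{12},\qquad r=c\,(L/j)^{7/12}/L\le cz/L,
\]
with $c$ absolute. Round $(\check q-a)/r$ toward zero to an integer vector $k$. Then $\|k\|_1\le\|k\|_{12}^{12}\le j$ and $\|\check q-a-rk\|_\infty\le r$.

There are at most $\binom{4L+j}j\le(5eL/j)^j$ possible values of $a$, and at most that many of $k$. Finally, $2j\log(5eL/j)\lesssim Lz^{-5/3}$, because $12/7>5/3$.
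\end{proof}

\end{document}
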